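# The CRB-Rate Region of Integrated Sensing and Communications Under Gaussian Channels at High SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cramér-Rao bound (CRB)-rate region describes the tradeoff in integrated sensing and communication (ISAC) over a vector Gaussian channel. Xiong *et al.* derived the high-SNR capacity at its sensing-optimal corner $P_{\rm SC}$, assuming that the sensing-optimal sample covariance matrix is unique. We remove this assumption and extend the result from one point to the entire boundary.

At $P_{\rm SC}$, the capacity is governed by the dimension and the volume of the set of sensing-optimal waveforms seen by the receiver. Away from $P_{\rm SC}$, it is governed by a maximum-entropy law. These regimes are joined by a transition in which the excess CRB is comparable to the noise variance. Our main theorem is a single expansion whose error vanishes uniformly over the whole boundary. It requires a quadratic growth condition, which we prove for every sensing geometry and almost every prior information matrix, and which cannot be dropped.

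**Index Terms.** Integrated sensing and communication, CRB-rate region, high-SNR capacity, deterministic-random tradeoff.

## I. Introduction

### A. Background and Related Works

An ISAC transmitter uses one block $X$ of $T$ symbols both to carry data and to probe a target. Communication needs $X$ to be random, whereas sensing prefers its sample covariance matrix to be fixed. Xiong *et al.* [1] formalized this deterministic-random tradeoff (DRT) through the CRB-rate region. Their Theorem 1 concerns the corner $P_{\rm SC}$. If the optimal covariance is unique and has rank $m$ at the receiver, the capacity there has $m-m^2/(2T)$ degrees of freedom (DoF). Between $P_{\rm SC}$ and the communication-optimal corner $P_{\rm CS}$, they give inner and outer bounds.

Still assuming uniqueness, Du *et al.* [2] showed that uniform semi-unitary signalling is optimal at $P_{\rm SC}$ for every signal-to-noise ratio (SNR), and studied its outage behaviour. The closest work to ours is that of Khan [3]. It corrects the constant in [1, Th. 1], which is too small when $m\ge2$. It also finds the boundary to order $1/T$ as $T\to\infty$, for a fixed channel, a positive definite optimal covariance and a locally strictly convex CRB. Optimality conditions for the input law are given in [4], and the optimal power law for one transmit antenna is shown to be discrete in [5]. These works determine neither the high-SNR boundary at fixed $T$ nor the corner for a non-unique optimum.

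Several ideas below have precedents. That maximum-entropy inputs are optimal at high SNR is classical; see [7] for bounded supports and [6] for smooth manifolds. Entropy relative to Hausdorff measure is developed in [8]. Dithering the sample covariance and water-filling the dither appear in [3], in the large-$T$ regime. Our genericity argument is in the spirit of [9].

### B. Contribution of This Paper

- We obtain the pre-log and the constant at $P_{\rm SC}$ without uniqueness (Theorem 1).
- For every sensing model, we determine the boundary up to a vanishing error once the excess CRB is much larger than $\sigma^2\log(1/\sigma)$, where $\sigma^2$ is the noise variance (Theorem 2).
- We give one expansion that holds uniformly from $P_{\rm SC}$ to $P_{\rm CS}$ (Theorem 3). Its hypothesis on the sensing model holds for almost every prior information matrix (Proposition 2).

Fading, rank-deficient channels and blocks shorter than the number of antennas are allowed. Section II gives the model and Section III the results. Sections IV and V contain discussions and examples, and the proofs are in the Appendices.

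### Notations

Matrix spaces are real Euclidean spaces with $\langle A,B\rangle={\rm Re}\,{\rm tr}(A^{\rm H}B)$ and norm $\|\cdot\|$. For a real-linear map, $^*$ denotes the adjoint and $^\dagger$ the pseudo-inverse. Logarithms are natural, and $\log^+=\max\{\log,0\}$. A bar denotes an average over the channel. Constants $c$ may change from line to line. They do not depend on $\sigma$, $\delta$, the input or the channel realization.

## II. System Model and Performance Metrics

### A. System Model

We use the model of [1]. The communication receiver knows $H\in\mathbb C^{N_{\rm c}\times M}$ and observes
$$Y=HX+\sigma Z. \tag{1}$$
Here $X\in\mathbb C^{M\times T}$, $H$ and $Z$ are independent, and $Z$ has i.i.d. $\mathcal{CN}(0,1)$ entries. A deterministic $H$ is a special case. It also covers a transmitter that knows $H$ and meets the constraints for each realization.

Let $n\ge1$ be the rank of $H$, and let $s_1\ge\dots\ge s_n$ be its non-zero singular values. We assume that $\log s_1$ and $\log s_n$ are integrable. We project the columns of $Y$ onto the range of $H$, so that $Y$ has $2nT$ real dimensions.

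With $R_X=XX^{\rm H}/T$, the Bayesian Fisher information of the $K$ sensing parameters is $J+L(R_X)$ [1, Prop. 2]. The matrix $J\succ0$ is the prior information. The linear map $L\neq0$ sends Hermitian matrices to real symmetric ones and preserves positive semidefiniteness. The CRB is $\mathbb Ef(R_X)$, where
$$f(R)={\rm tr}\,(J+L(R))^{-1}.$$

### B. Performance Metrics

Let $P=P_{\rm T}M$ be the power budget, and put
$$\epsilon_{\min}=\min\{f(R):R\succeq0,\ {\rm tr}R\le P\}.$$
Let $\mathcal R$ be the set of minimizers and $r$ the largest rank in $\mathcal R$. The sensing-optimal waveforms form the set
$$\mathcal X=\{X:R_X\in\mathcal R\}.$$
Throughout, $\mathcal X$ is assumed non-empty. This is automatic for $T\ge M$ and is implicit in [1, Prop. 3].

An input is *$\delta$-feasible* if $\mathbb Ef(R_X)\le\epsilon_{\min}+\delta$ and $\mathbb E\,{\rm tr}R_X\le P$. The boundary of the CRB-rate region is
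$$C(\delta,\sigma)=\sup\{T^{-1}I(X;Y|H):X\text{ is }\delta\text{-feasible}\},\qquad\delta\ge0 .$$
Requiring equality in the power constraint changes nothing, since scaling up $X$ improves both metrics. The rate at $P_{\rm SC}$ is $R_{\rm SC}=C(0,\sigma)$. High SNR means $\sigma\to0$ with the sensing model fixed.

## III. Main Results

### A. The Structure of Nearly Sensing-optimal Signals

By strict convexity of $A\mapsto{\rm tr}A^{-1}$, the matrix $A_*=J+L(R)$ is the same for all $R\in\mathcal R$. Let $\mu>0$ be the largest eigenvalue of $L^*(A_*^{-2})$, and define
$$\Omega=\mu I-L^*(A_*^{-2}),\qquad g(X)=f(R_X)-\epsilon_{\min}+\mu({\rm tr}R_X-P).$$

**Proposition 1 (Excess CRB).**

1. With $\Delta=\Delta(X)=J+L(R_X)-A_*$,
$$g(X)={\rm tr}\{A_*^{-1}\Delta(A_*+\Delta)^{-1}\Delta A_*^{-1}\}+{\rm tr}(\Omega R_X). \tag{2}$$
Hence $g\ge0$, and its zero set is $\mathcal X$.
2. Every $\delta$-feasible input satisfies $\mathbb Eg(X)\le\delta$. The converse holds if $\mathbb E\,{\rm tr}R_X=P$.
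3. There is a constant $c_1>0$ with the following property. If $X$ is $\delta$-feasible and $Z'$ is an independent standard Gaussian matrix, then
$$X^\tau=(1+M\tau^2/P)^{-1/2}(X+\tau Z')$$
is $(\delta+c_1\tau^2)$-feasible for every $\tau>0$.

*Proof:* See Appendix A. ∎

At $X\in\mathcal X$, the second-order term of $g$ is the quadratic form
$$q_X(\xi)=\langle\xi,Q_X\xi\rangle={\rm tr}\{A_*^{-1}\dot\Delta A_*^{-1}\dot\Delta A_*^{-1}\}+T^{-1}{\rm tr}(\xi^{\rm H}\Omega\xi),$$
where $\dot\Delta=T^{-1}L(X\xi^{\rm H}+\xi X^{\rm H})$ and $Q_X$ is self-adjoint. We call the sensing model *regular* if, for some $c_0>0$,
$$g(X)\ge c_0\,{\rm dist}(X,\mathcal X)^2\quad\text{for all }X. \tag{3}$$
This condition does not involve the communication channel, and it does not imply uniqueness.

**Proposition 2 (Regularity).** Let $\mathcal E=\{X:\Omega X=0\}$.

1. Regard $X\mapsto L(R_X)$ as a map from $\mathcal E$ to the linear span of its values on $\mathcal E$. If it is a submersion at every point of $\mathcal X$, the model is regular. This is the case if $K=1$, or if $\mathcal R=\{R_*\}$ and the range of $R_*$ equals $\ker\Omega$.
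2. For every $L$, $T$ and $P$, the matrices $J$ for which $\mathcal X\neq\emptyset$ and (3) fails form a Lebesgue-null set.

*Proof:* See Appendix B. ∎

### B. Point $P_{\rm SC}$ Without Uniqueness

The receiver sees the compact semialgebraic set $S_H=H\mathcal X$, which may have a boundary and singular points. Let $D$ be its dimension, $k=2nT-D$ its codimension, and ${\rm vol}$ the $D$-dimensional Hausdorff measure. For a random $W\in S_H$, let $h_{S_H}(W)$ be its differential entropy relative to ${\rm vol}$, with value $-\infty$ if $W$ has no density.

**Theorem 1 (Sensing-limited High-SNR Capacity).** For every sensing model,
$$\lim_{\sigma\to0}\Big[TR_{\rm SC}-\frac{\bar D}2\log\frac1{\pi e\sigma^2}\Big]=h_{\rm SC}:=\sup\mathbb E_H\,h_{S_H}(HX), \tag{4}$$
where the supremum is over all laws on $\mathcal X$ and lies in $[-\infty,\infty)$. It is finite if $H$ is Gaussian, with arbitrary mean and covariance, or has full column rank almost surely. If $H$ is deterministic or $\mathcal R$ is a singleton, then $h_{\rm SC}=\mathbb E\log{\rm vol}(S_H)$.

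*Proof:* See Appendix D. ∎

For $T\ge r$, the dimension and the volume are explicit. Let the convex set $\mathcal G=H\mathcal RH^{\rm H}$ have dimension $d$ and largest rank $m$. Its elements act on a common $m$-dimensional space, and we regard them as $m\times m$ matrices. Let $\mathcal P$ be the orthogonal complement of $\mathcal G-\mathcal G$ in the $m\times m$ Hermitian matrices. Let $\mathcal L_G$ be the self-adjoint operator on $\mathcal P$ with quadratic form $B\mapsto\frac4T{\rm tr}(BGB)$.

**Corollary 1.** If $T\ge r$, then $D=2mT-m^2+d$, and
$${\rm vol}(S_H)=b_m\int_{\mathcal G}(\det G)^{T-m}\sqrt{\det\mathcal L_G}\,{\rm d}G,\qquad b_m=\frac{(\pi T)^{mT}}{(2\pi)^{m(m-1)/2}\prod_{i=1}^m(T-i)!}, \tag{5}$$
where ${\rm d}G$ is $d$-dimensional volume. If $\mathcal R=\{R_*\}$ and $HR_*H^{\rm H}$ has non-zero eigenvalues $\lambda_i$, this becomes
$${\rm vol}(S_H)=b_m\prod_{i=1}^m\lambda_i^{T-m}\prod_{i,j=1}^m\sqrt{2(\lambda_i+\lambda_j)/T}. \tag{6}$$
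If in addition $H$ is deterministic, the error in (4) is $O(\sigma^2)$.

*Proof:* See Appendix D. ∎

The special case (6) is the setting of [1, Th. 1]. It agrees with the corrected constant in [3, Prop. 2].

### C. The Boundary Away From $P_{\rm SC}$

For $\delta>0$, define the noise-free quantity
$$h_*(\delta)=\sup\{h(HX|H):X\text{ is }\delta\text{-feasible}\}.$$

**Theorem 2 (Maximum-entropy Boundary).** For every sensing model, $h_*$ is finite, concave and non-decreasing. With $h_*'$ its right derivative, for all $\delta,\sigma>0$,
$$0\le TC(\delta,\sigma)-T\bar n\log\frac1{\pi e\sigma^2}-h_*(\delta)\le\omega\big(\sigma^2(1+h_*'(\delta))\big). \tag{7}$$
Here $\omega$ is non-decreasing and $\omega(0+)=0$. Moreover, $\omega(x)=O(x)$ if $s_n$ is bounded away from zero. The error in (7) vanishes uniformly over $\delta\ge\delta_\sigma$ whenever $\delta_\sigma/(\sigma^2\log(1/\sigma))\to\infty$.

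For deterministic $H$,
$$h_*(\delta)=\min_{\beta\ge0,\ \nu>0}\Big\{\beta(\epsilon_{\min}+\delta)+\nu P+\log\int e^{-\phi_{\beta,\nu}(W)}{\rm d}W\Big\}, \tag{8}$$
where $\phi_{\beta,\nu}(W)=\min\{\beta f(R_X)+\nu\,{\rm tr}R_X:HX=W\}$.

*Proof:* See Appendix E. ∎

If $H$ is random with full column rank, then $h(HX|H)=h(X)+T\,\mathbb E\log\det H^{\rm H}H$. The problem thus reduces to (8) with $H=I$. The first-order conditions in $(\beta,\nu)$ show that the maximizing input has density
$$p(X)\propto\exp\{-\beta f(R_X)-\nu\,{\rm tr}R_X\}. \tag{9}$$

### D. The Entire Boundary

The pre-logs in (4) and (7) differ by $\bar k/2$. To connect them, we use signals close to $X_0+\sigma\xi$, where $X_0\in\mathcal X$ and $\xi$ is a dither. At a smooth point $W$ of $S_H$, let $\Pi_W$ be the projection onto the normal space. For $\kappa\ge0$, define
$$\Psi(\kappa)=\sup\mathbb E_H\Big[h_{S_H}(HX_0)+I\big(\xi;\Pi_{HX_0}(H\xi+Z)\,\big|\,HX_0\big)\Big]. \tag{10}$$
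The supremum is over joint laws of $(X_0,\xi)$, independent of $(H,Z)$, with
$$X_0\in\mathcal X,\qquad\mathbb E\|\xi\|^2<\infty,\qquad\mathbb Eq_{X_0}(\xi)\le\kappa .$$
The bracket is $-\infty$ whenever its first term is. Finally, let
$$a(\delta)=h_*(\delta)-\frac{\bar k}2\log\delta .$$

**Theorem 3 (High-SNR CRB-Rate Region).** Suppose that the sensing model is regular and that $h_{\rm SC}$ is finite. Then $\Psi$ is finite and continuous, $\Psi(0)=h_{\rm SC}$, and $a$ has a finite limit $a(0)$ at zero. As $\sigma\to0$,
$$\boxed{\;TC(\delta,\sigma)=\frac{\bar D}2\log\frac1{\pi e\sigma^2}+\Psi\Big(\frac\delta{\sigma^2}\Big)+a(\delta)-a(0)+o(1)\;} \tag{11}$$
uniformly over all $\delta\ge0$.

*Proof:* See Appendix F. ∎

In two broad cases, $\Psi$ can be evaluated. Put $\Gamma_{H,X}=\Pi_{HX}H(Q_X^\dagger)^{1/2}$.

**Corollary 2 (Water-filling in the Normal Space).** Under the hypotheses of Theorem 3:

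1. Let $H$ be deterministic and one-to-one on $\mathcal X$. For $W=HX$, let $\gamma_j(W)$ be the squared singular values of $\Gamma_{H,X}$. Then
$$\Psi(\kappa)=\inf_{\beta>0}\Big\{\beta\kappa+\log\int_{S_H}\exp\Big[\sum_j\psi\big(\gamma_j(W)/\beta\big)\Big]{\rm d\,vol}(W)\Big\},$$
where $\psi(x)=\frac12(\log x-1+1/x)$ for $x\ge1$ and $\psi(x)=0$ otherwise.
2. Let $\mathcal R$ be a singleton, and let $m=\min\{n,r\}$ almost surely, as holds whenever $H$ has a density. Then, for any $X_*\in\mathcal X$,
$$\Psi(\kappa)=h_{\rm SC}+\max_{\Sigma\succeq0,\ {\rm tr}\Sigma\le\kappa}\frac12\,\mathbb E\log\det\big(I+2\Gamma_{H,X_*}\Sigma\,\Gamma_{H,X_*}^*\big),$$
where $\Sigma$ is a real covariance operator on $\mathbb C^{M\times T}$.

*Proof:* See Appendix G. ∎

## IV. Discussions

### A. DRT in Terms of DoF

For $T\ge r$ and a fixed channel, Corollary 1 gives
$$m-\frac{m^2-d}{2T}$$
DoF at $P_{\rm SC}$. Each dimension of $\mathcal R$ visible to the receiver returns $1/(2T)$ of the loss found in [1].

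Appendix F shows that $\Psi(\kappa)=\frac{\bar k}2\log(1+\kappa)+O(1)$. Under the hypotheses of Theorem 3, an excess CRB $\delta=\sigma^{2s}$ with $s\ge0$ therefore yields exactly
$$\bar n-\min\{s,1\}\frac{\bar k}{2T}$$
DoF. In particular, any fixed positive excess restores all $\bar n$ DoF. When $\bar k>0$, the gap between the boundary and any fixed time sharing of the two corner strategies is unbounded in the SNR.

### B. Models That Are Not Regular

Theorem 3 fails without (3). Take $M=K=2$, $P=1$, and
$$L(R)={\rm diag}(R_{11},R_{22}),\qquad J={\rm diag}(1,2),\qquad H=[0\ \ 1].$$
Then $\mathcal R=\{{\rm diag}(1,0)\}$, $\Omega=0$ and $S_H=\{0\}$, so $D=0$. By (2), $g\le\frac14[(R_{11}-1)^2+R_{22}^2]$.

Send a fixed first row of power $1-p$ and an i.i.d. $\mathcal{CN}(0,p)$ second row. This input is $p^2$-feasible. Hence $C(\sigma^2,\sigma)\ge\log(1+1/\sigma)$, whereas Theorem 3 would give a finite limit.

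For such exceptional models, Theorems 1 and 2 still apply. We do not determine their boundary in the remaining window $0<\delta=O(\sigma^2\log(1/\sigma))$.

## V. Case Study

In this section $H$ is deterministic. All three models are regular by Proposition 2.1.

### A. Target Angle Estimation

After absorbing constants, $f(R)=(J+{\rm tr}(\overline MR))^{-1}$ with $\overline M\succeq0$ [1, Sec. V-A]. Let the top eigenspace of $\overline M$ have dimension $r$; the case $r=1$ is treated in [1]. The set $\mathcal X$ is a sphere of radius $\sqrt{TP}$ in $\mathbb C^{r\times T}$.

Let $H$ have non-zero singular values $t_1,\dots,t_m$ on this eigenspace. If $m=r$, then $D=2rT-1$, and the DRT costs only $1/(2T)$ DoF. If $m<r$, then $S_H$ is a solid ellipsoid, and
$$R_{\rm SC}=\sum_{i=1}^m\log\frac{TPt_i^2}{e\sigma^2}-\frac{\log(mT)!}T+o(1).$$
In this case the DRT costs no DoF at all.

### B. Target Response Matrix Estimation

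Here $T\ge M$ and $f(R)=c_{\rm s}{\rm tr}(R+zI)^{-1}$ with $c_{\rm s},z>0$ [1, Sec. V-B]. Thus $\mathcal R=\{P_{\rm T}I\}$ and $q_X(\xi)=\theta\|\dot R\|^2$, where $\theta=c_{\rm s}(P_{\rm T}+z)^{-3}$ and $\dot R=(X\xi^{\rm H}+\xi X^{\rm H})/T$.

With $\dot G=H\dot RH^{\rm H}$, we have $\|\Pi_{HX}H\xi\|^2=\langle\dot G,\mathcal L_G^{-1}\dot G\rangle$. In the singular bases of $H$, this gives $n^2$ real modes with gains
$$\gamma_{ij}=\frac{Ts_i^2s_j^2}{2\theta P_{\rm T}(s_i^2+s_j^2)}.$$
By Corollary 2.2, the transition is traced by $\beta>0$ through
$$\Psi(\kappa)=h_{\rm SC}+\frac12\sum_{i,j}\log^+\frac{\gamma_{ij}}\beta,\qquad\kappa=\frac12\sum_{i,j}\Big(\frac1\beta-\frac1{\gamma_{ij}}\Big)^+.$$

### C. OFDM Channel Estimation

With a white prior, the frequency-domain CRB is $c_{\rm s}\sum_i(R_{ii}+z)^{-1}$. Sensing fixes only the diagonal of $R$, so the optimum is not unique when $M\ge2$. For every $T\ge1$, the set $\mathcal X$ is a product of $M$ spheres. For invertible $H$, the loss at $P_{\rm SC}$ is therefore $M/(2T)$ DoF. Fixing the whole sample covariance at $P_{\rm T}I$ would cost $M^2/(2T)$ and require $T\ge M$.

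## VI. Conclusions

We have determined the high-SNR capacity at $P_{\rm SC}$ without uniqueness, and the whole high-SNR boundary for regular sensing models. As the CRB constraint is relaxed, the asymptotically optimal input passes from a law on $\mathcal X$, through a dither at the noise scale, to a maximum-entropy law. For general rank-deficient channels, the terms of (11) are values of SNR-free variational problems rather than closed forms. The boundary at finite SNR remains open.

## Appendix A: Proof of Proposition 1

The gradient of $f$ at $R_*\in\mathcal R$ is $-L^*(A_*^{-2})$, and $L^*(A_*^{-2})$ is positive semidefinite and non-zero. Hence $R_*$ maximizes $\langle L^*(A_*^{-2}),R\rangle$ over the feasible set. This gives ${\rm tr}R_*=P$ and $\Omega R_*=0$. Taking the trace in
$$(A_*+\Delta)^{-1}=A_*^{-1}-A_*^{-1}\Delta A_*^{-1}+A_*^{-1}\Delta(A_*+\Delta)^{-1}\Delta A_*^{-1},$$
with $\Delta=L(R_X-R_*)$, yields (2).

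Clearly $g=0$ on $\mathcal X$. Conversely, $g(X)=0$ forces $\Delta=0$, hence $f(R_X)=\epsilon_{\min}$, and then ${\rm tr}R_X=P$. Part 2 follows by taking expectations in the definition of $g$.

For part 3, let $\|\xi\|=1$ and $A(t)=J+L(R_{X+t\xi})$. Since $\pm(X\xi^{\rm H}+\xi X^{\rm H})\preceq XX^{\rm H}+\xi\xi^{\rm H}$ and $J\succ0$, we have $\pm\dot A\preceq cA$ and $\pm\ddot A\preceq cA$ at $t=0$. Therefore
$$\Big|\frac{{\rm d}^2}{{\rm d}t^2}{\rm tr}A^{-1}\Big|=\big|2\,{\rm tr}(A^{-1}\dot AA^{-1}\dot AA^{-1})-{\rm tr}(A^{-1}\ddot AA^{-1})\big|\le c\,{\rm tr}J^{-1}.$$
So $X\mapsto f(R_X)$ has a bounded Hessian, and adding the centred matrix $\tau Z'$ raises the CRB by at most $c\tau^2$. The rescaling restores the power constraint. It costs at most a further $c\tau^2$, because $f\le{\rm tr}J^{-1}$ and $f(R/t)\le tf(R)$ for $t\ge1$. ∎

## Appendix B: Proof of Proposition 2

*Part 1.* For $X$ near $\mathcal X$, write $X=X_1+X_2$ with $X_1\in\mathcal E$ and $X_2\perp\mathcal E$. By (2), $\|\Delta(X)\|^2+\|X_2\|^2\le c\,g(X)$. The set $\mathcal X=\{X_1\in\mathcal E:\Delta(X_1)=0\}$ is compact, so the submersion theorem gives
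$${\rm dist}(X_1,\mathcal X)\le c\|\Delta(X_1)\|\le c(\|\Delta(X)\|+\|X_2\|).$$
This proves (3) near $\mathcal X$. Elsewhere (3) holds because $g$ is continuous, positive, and at least $\mu\|X\|^2/T-c$.

On $\mathcal E$ we have
$$\mu\,{\rm tr}R_X=\langle A_*^{-2},L(R_X)\rangle. \tag{12}$$
For $K=1$, the map is thus a positive multiple of $\|X\|^2$, which is a submersion away from zero. In the second special case, each $X\in\mathcal X$ has full row rank as a matrix with columns in $\ker\Omega$. Then $X\mapsto R_X$ is already a submersion onto the Hermitian matrices on $\ker\Omega$.

*Part 2.* Consider the pairs $\theta=(B,\mu)$ with $B\succ0$ real symmetric and $\mu>0$, and put $\Omega(\theta)=\mu I-L^*(B)$. Partition this parameter space into finitely many smooth semialgebraic manifolds $\mathcal M$, on each of which $\Omega(\theta)$ has constant rank [11, Ch. 9]. For each $\mathcal M$, the set $\{(\theta,X):\theta\in\mathcal M,\ \Omega(\theta)X=0\}$ is a smooth vector bundle. Define on it
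$$\Xi(\theta,X)=\big(B^{-1/2}-L(R_X),\ {\rm tr}R_X\big).$$
By Sard's theorem, almost every $(J,P)$ is a regular value of all these maps.

Fix such a pair, and let $X\in\mathcal X$ and $\theta=(A_*^{-2},\mu)$. Then $\Xi(\theta,X)=(J,P)$. The target of $\Xi$ has the same dimension as the parameter space. Restricting the differential to the fibre $\mathcal E$ therefore shows that
$$\Phi:X'\mapsto(-L(R_{X'}),{\rm tr}R_{X'}),\qquad X'\in\mathcal E,$$
has rank at least ${\rm codim}\,\mathcal M$ at $X$.

Next, extend any $X'\in\mathcal E$ to a section along a curve in $\mathcal M$ through $\theta$. Differentiating $\Omega X'=0$ and pairing with $X'$ gives
$$\dot\mu\,{\rm tr}R_{X'}-\langle\dot B,L(R_{X'})\rangle=0 .$$
So $\Phi$ takes its values in the normal space of $\mathcal M$ at $\theta$, whose dimension is ${\rm codim}\,\mathcal M$. Thus $\Phi$ is a submersion at $X$ onto the span of its values. By (12), its last coordinate is redundant, and part 1 applies.

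Finally, regularity is invariant under $(J,P)\mapsto(tJ,tP)$ for $t>0$. Fubini's theorem gives the claim for almost every $P$, and scaling gives it for every $P$. ∎

## Appendix C: Entropy Near a Semialgebraic Set

Let $S$ be any of the sets $S_H$, in its ambient space of dimension $N=D+k$, and let $\rho=\max_S\|w\|$. We use three known facts.

- **(F1)** For $0<t\le t'$, the part of $S$ in any ball of radius $t'$ can be covered by $c(t'/t)^D$ balls of radius $t$. In particular, it has volume at most $c\,t'^D$. The constant is uniform over a semialgebraic family [10, Cor. 5.7].
- **(F2)** Outside a closed semialgebraic subset $S_0$ of dimension less than $D$, the set $S$ is locally a smooth $D$-dimensional manifold [11, Ch. 9]. We call these points smooth.
- **(F3)** Relative entropy ${\rm KL}$ is jointly lower semicontinuous under weak convergence, and hence so is mutual information [12]. By normalization, the reference measures may be finite measures with a non-zero limit.

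Let $(W,V)$ be independent of $Z$, with $W\in S$ and $\mathbb E\|V\|^2<\infty$. Put $Y=W+\sigma(V+Z)$ and
$$\mathcal I_\sigma(W,V)=h(Y)-\tfrac k2\log(\pi e\sigma^2),\qquad\mathcal I_0(W,V)=h_S(W)+I(V;\Pi_W(V+Z)|W).$$
Thus $I(W+\sigma V;Y)=\frac D2\log\frac1{\pi e\sigma^2}+\mathcal I_\sigma(W,V)$.

**Lemma 1.**

(a) Every random vector $Y'$ with a finite second moment satisfies, for all $t>0$,
$$h(Y')\le k\log t+D\log(t+\rho)+t^{-1}\mathbb E\,{\rm dist}(Y',S)+c. \tag{13}$$
Consequently, $\mathcal I_\sigma(W,V)\le c\log(2+\rho+\mathbb E\|V\|)$ for $0<\sigma\le1$.

(b) If $\sigma_j\to0$, $(W_j,V_j)\to(W,V)$ in law and $\sup_j\mathbb E\|V_j\|^2<\infty$, then
$$\limsup_j\mathcal I_{\sigma_j}(W_j,V_j)\le\mathcal I_0(W,V).$$

(c) If $V$ takes at most $l$ values, then $\mathcal I_\sigma(W,V)\ge h_S(W)-\log l-c$ for all $\sigma>0$, and
$$\liminf_{\sigma\to0}\mathcal I_\sigma(W,V)\ge\mathcal I_0(W,V).$$

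*Proof of (a).* If a set $E$ is covered by $l$ balls of radius $t$, summing over the balls gives
$$\int e^{-{\rm dist}(y,E)/(2t)}{\rm d}y\le c\,l\,t^N. \tag{14}$$
For $E=S$, (F1) allows $l\le c(1+\rho/t)^D$. Bounding $h(Y')$ by the cross-entropy with the density proportional to $e^{-{\rm dist}(y,S)/t}$ proves (13). For the last claim, take $t=\sigma(1+\mathbb E\|V\|)$.

*Proof of (b).* Let ${\rm pr}(y)$ be a Borel choice of a nearest point of $S$. The map
$$\iota_\sigma(y)=\big({\rm pr}(y),\ (y-{\rm pr}(y))/\sigma\big)$$
is injective. Let $\Lambda_\sigma$ be the image under $\iota_\sigma$ of the measure $\sigma^{-k}e^{-{\rm dist}(y,S)/\sigma}{\rm d}y$. Let $\Lambda$ be the measure $e^{-\|u\|}{\rm d}u\,{\rm d\,vol}(w)$ on the normal bundle of $S\setminus S_0$.

We first show that $\Lambda_\sigma\to\Lambda$ weakly. Constants $c'$ may depend on $S$. For $\sigma\le\eta\le1$, let $S^\eta$ be the part of $S$ within distance $\eta$ of $S_0$. By (F1), $S_0$ is covered by $c'\eta^{1-D}$ balls of radius $\eta$. By (F1) again, $S^\eta$ is covered by $c'\eta\sigma^{-D}$ balls of radius $\sigma$. Hence (14) gives
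$$\Lambda_\sigma\{w\in S^\eta\}\le c'\eta,\qquad\Lambda_\sigma\{\|u\|>b\}\le c'e^{-b/2}.$$
On the remaining set, and for small $\sigma$, the tubular neighbourhood theorem shows that $\iota_\sigma$ inverts the map $(w,u)\mapsto w+\sigma u$ on the normal bundle. This map has Jacobian $\sigma^k(1+O(\sigma))$. Letting $\sigma\to0$, and then $\eta\to0$ and $b\to\infty$, proves the weak convergence.

Let $Y_j=W_j+\sigma_j(V_j+Z)$ and $(W_j',U_j)=\iota_{\sigma_j}(Y_j)$. By injectivity,
$$h(Y_j)-k\log\sigma_j=\mathbb E\|U_j\|-{\rm KL}(P_{W_j',U_j}\|\Lambda_{\sigma_j}). \tag{15}$$
Also $\|U_j\|\le\|V_j+Z\|$ and $\|W_j'-W_j\|\le2\sigma_j\|V_j+Z\|$. Pass to a subsequence that attains the upper limit and along which $(W_j,V_j,Z,U_j)\to(W,V,Z,U)$ in law. By uniform integrability and (F3), the limit of (15) is at most
$$\mathbb E\|U\|-{\rm KL}(P_{W,U}\|\Lambda). \tag{16}$$

If $W$ has no density, (16) equals $-\infty$. Otherwise $W$ is almost surely a smooth point. Near such a point, ${\rm pr}$ is $C^1$, and its derivative on $S$ is the tangent projection. A Skorokhod representation then shows that $U=\Pi_W(V+Z)$. Thus (16) equals
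$$h_S(W)+h(U|W)=\mathcal I_0(W,V)+\tfrac k2\log(\pi e),$$
which proves (b).

*Proof of (c).* We may assume $h_S(W)>-\infty$. First let $V=0$, and put
$$p_\sigma(y)=(\pi\sigma^2)^{-D/2}\int_Se^{-\|y-w\|^2/\sigma^2}{\rm d\,vol}(w).$$
By (F1), $p_\sigma\le c$. Bound $h_S(W|Y)$ by the cross-entropy with the density proportional to $e^{-\|Y-w\|^2/\sigma^2}$. Since $\mathbb E\|Z\|^2=N/2$, this gives
$$\mathcal I_\sigma(W,0)\ge h_S(W)-\tfrac k2-\mathbb E\log p_\sigma(W+\sigma Z), \tag{17}$$
with equality if $W$ is uniform. At a smooth point, $p_\sigma(w+\sigma z)\to e^{-\|\Pi_wz\|^2}$, and $\mathbb E\|\Pi_wZ\|^2=k/2$. Both claims follow for $V=0$, the second by Fatou's lemma.

In general, $h(Y)=h(W+\sigma Z|V)+I(V;Y)$. Apply the case just proved to each conditional law of $W$, noting that
$$h_S(W|V)=h_S(W)-I(V;W)\ge h_S(W)-\log l .$$
This proves the first claim. Moreover, $\iota_\sigma(Y)\to(W,\Pi_W(V+Z))$ almost surely. By (F3),
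$$\liminf_{\sigma\to0}I(V;Y)\ge I(V;W)+I(V;\Pi_W(V+Z)|W).$$
Adding the two lower limits proves the second claim. ∎

## Appendix D: Proof of Theorem 1 and Corollary 1

### A. Proof of Theorem 1

By Proposition 1, the $0$-feasible inputs are exactly the laws on $\mathcal X$.

For the converse, take $\sigma_j\to0$ and inputs $X_j$ within $1/j$ of optimal. Since $\mathcal X$ is compact, any subsequence has a further subsequence converging in law to some $X\in\mathcal X$. Apply Lemma 1(b) for each $H$, with $V_j=0$. Lemma 1(a) supplies the integrable majorant $c\log(2+\|H\|)$. By the reverse Fatou lemma, the upper limit in (4) is at most $h_{\rm SC}$.

For achievability, fix a law with $\mathbb E_Hh_{S_H}(HX)>-\infty$, and apply Lemma 1(c) and Fatou's lemma. This proves (4), and Lemma 1(a) shows that $h_{\rm SC}<\infty$.

Always $h_{S_H}(HX)\le\log{\rm vol}(S_H)$. For deterministic $H$, equality is attained by lifting the uniform law through a Borel section of $\mathcal X\to S_H$. If $\mathcal R$ is a singleton, the unitary group acts transitively on $\mathcal X$ and on each $S_H$ by right multiplication. The invariant law on $\mathcal X$ then gives equality for all $H$ at once.

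It remains to prove that $h_{\rm SC}>-\infty$ in the two stated cases. Let $H$ be Gaussian, and choose $H_0$ in its support with the largest $D$. The case $D=0$ is trivial. Otherwise, semialgebraic sections exist and are generically smooth [11], so there is a smooth semialgebraic map $\chi:[0,1]^D\to\mathcal X$ such that $H_0\chi$ is an immersion.

The squared Jacobian $j(H,u)$ of $H\chi$ at $u$ is a polynomial in $H$. It depends continuously on $u$ and is non-zero at $H_0$. A non-zero polynomial $p$ of degree at most $l$ in a Gaussian vector satisfies [13]
$$\Pr\{|p|\le t(\mathbb Ep^2)^{1/2}\}\le c_l\,t^{1/l}.$$
Hence $\mathbb E_H\log j(H,u)\ge-c$ uniformly in $u$. In particular, $\dim S_H=D$ almost surely.

The number of isolated points in the fibres of a semialgebraic family of maps is uniformly bounded. For $u$ uniform, the area formula therefore gives
$$h_{S_H}(H\chi(u))\ge\tfrac12\,\mathbb E_u\log j(H,u)-c .$$
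Averaging over $H$ finishes the Gaussian case. For full column rank, use the same argument with $H_0=I$ and $j(H,u)\ge s_n^{2D}/c$. ∎

### B. Proof of Corollary 1

Every $R\in\mathcal R$ equals some $R_X$, since $T\ge r$. Two matrices with the same product $WW^{\rm H}$ differ by a right unitary factor. Hence
$$S_H=\{W\in\mathbb C^{m\times T}:WW^{\rm H}/T\in\mathcal G\}.$$
The fibre over a matrix of rank $m'\le m$ has dimension $2m'T-m'^2\le2mT-m^2$. The relative interior of $\mathcal G$ consists of positive definite matrices. So $D=2mT-m^2+d$, and the part of $S_H$ over the relative boundary of $\mathcal G$ has volume zero.

The map $W\mapsto WW^{\rm H}/T$ sends Lebesgue measure to the measure with density $b_m(\det G)^{T-m}$ on the positive definite cone. This is the complex Wishart Jacobian [14], written for the Frobenius metric.

Compose this map with the projection onto $\mathcal P$. The adjoint of the differential is $B\mapsto2BW/T$, and $\|2BW/T\|^2=\frac4T{\rm tr}(BGB)$. The Jacobian is thus $\sqrt{\det\mathcal L_G}$. Over the relative interior of $\mathcal G$, the set $S_H$ is an open piece of a regular level set, and the coarea formula gives (5). If $\mathcal R$ is a singleton, $\mathcal L_G$ has the $m^2$ eigenvalues $2(\lambda_i+\lambda_j)/T$, which gives (6).

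In the singleton case, the uniform law is optimal for every $\sigma$, by concavity and unitary invariance (see also [2]). Hence (17) holds with equality, and $S_H$ is a compact manifold without boundary. Write it near $w$ as a graph over its tangent space. For $\|z\|\le\log(1/\sigma)$, Taylor expansion of the integrand gives
$$\log p_\sigma(w+\sigma z)=-\|\Pi_wz\|^2+\sigma p_1(z)+O\big(\sigma^2(1+\|z\|)^6\big).$$
The polynomial $p_1$ is linear in $\Pi_wz$, so it integrates to zero. For all $z$ we have $|\log p_\sigma(w+\sigma z)|\le c'(1+\|z\|^2)$, so larger $z$ contribute $o(\sigma^2)$. The error in (4) is therefore $O(\sigma^2)$. ∎

## Appendix E: Proof of Theorem 2

The Gaussian entropy bound gives $h_*\le c$. Applying Proposition 1.3 to a point of $\mathcal X$ gives $h_*(\delta)\ge T\bar n\log\delta-c$ for $\delta\le1$. Monotonicity is clear, and concavity follows by mixing inputs. Consequently,
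$$h_*'(\delta)\le\frac2\delta\big[h_*(\delta)-h_*(\delta/2)\big], \tag{18}$$
which is at most $c\,\delta^{-1}\log(2/\delta)$ for $\delta\le1$.

The lower bound in (7) follows from $h(Y|H)\ge h(HX|H)$.

For the upper bound, fix $\tau>0$ and work in the left singular basis of $H$. Reduce the noise variance in row $i$ to $v_i=\min\{\sigma^2,\tau^2s_i^2\}$. This cannot decrease the mutual information. Adding independent noise to the new output produces a copy of $H(X+\tau Z')$ and cannot decrease its entropy. So, for $\delta$-feasible $X$, Proposition 1.3 gives
$$\begin{aligned}I(X;Y|H)&\le h(H(X+\tau Z')|H)-T\,\mathbb E\sum_i\log(\pi ev_i)\\&\le h_*(\delta+c_1\tau^2)+c\tau^2+T\bar n\log\frac1{\pi e\sigma^2}+T\,\mathbb E\sum_i\log^+\frac{\sigma^2}{\tau^2s_i^2}.\end{aligned}$$
Put $\tau^2=t\sigma^2$ and use the concavity of $h_*$. This yields (7) with
$$\omega(x)=\inf_{t>0}\Big\{c\,t\,x+T\,\mathbb E\sum_i\log^+\frac1{ts_i^2}\Big\}.$$
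The expectation tends to zero as $t\to\infty$, by dominated convergence. It vanishes for a finite $t$ if $s_n$ is bounded away from zero. The uniformity claim follows from the bound after (18), since $h_*'$ is non-increasing.

For (8), we maximize a concave functional of the law under two linear constraints. A smoothed and slightly shrunk sensing-optimal input satisfies both strictly. Lagrange duality therefore holds, with the minimum attained [15, Sec. 8.6]. The inner problem is
$$\sup_X\ \big\{h(HX)-\mathbb E[\beta f(R_X)+\nu\,{\rm tr}R_X]\big\}.$$
It is infinite for $\nu=0$, since $f$ is bounded. For $\nu>0$, Gibbs' inequality bounds it by $\log\int e^{-\phi_{\beta,\nu}}$. Equality is attained by drawing $W$ with density proportional to $e^{-\phi_{\beta,\nu}}$ and choosing a minimizing $X$ measurably. ∎

## Appendix F: Proof of Theorem 3

Write $F(\delta,\sigma)=TC(\delta,\sigma)-\frac{\bar D}2\log\frac1{\pi e\sigma^2}$. The bracket in (10) equals $\mathcal I_0(HX_0,H\xi)$.

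*Step 1: The kernel of $Q_X$.* Fix $X\in\mathcal X$ and $\xi$, and let $X_t\in\mathcal X$ be nearest to $X+t\xi$. Along a sequence $t\downarrow0$, the bounded quotient $(X_t-X)/t$ has a limit $\xi'$. Since $g(X_t)=0$, we have $q_X(\xi')=0$. By (3), $q_X(\xi)\ge c_0\|\xi-\xi'\|^2$. If $HX$ is a smooth point, then $H\xi'$ is tangent to $S_H$. It follows that
$$Q_X\succeq c_0I\ \text{ on }(\ker Q_X)^\perp,\qquad\Pi_{HX}H=0\ \text{ on }\ker Q_X. \tag{19}$$
In particular, $\Psi(0)=h_{\rm SC}$.

The next two steps show that
$$F(\kappa_j\sigma_j^2,\sigma_j)\to\Psi(\kappa)\quad\text{whenever }\sigma_j\to0\text{ and }\kappa_j\to\kappa<\infty. \tag{20}$$

*Step 2: Converse in (20).* Take inputs within $1/j$ of optimal, and write them as $X_j=X_{0,j}+\sigma_j\xi_j$, with $X_{0,j}$ a nearest point of $\mathcal X$. By Proposition 1.2 and (3), $\mathbb E\|\xi_j\|^2\le\kappa_j/c_0$. Pass to a subsequence that attains the upper limit and along which $(X_{0,j},\xi_j)\to(X_0,\xi)$ in law.

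Both $g$ and its gradient vanish on $\mathcal X$. In a Skorokhod representation, Taylor's formula thus gives $g(X_j)/\sigma_j^2\to q_{X_0}(\xi)$ almost surely. By Fatou's lemma, $\mathbb Eq_{X_0}(\xi)\le\kappa$ and $\mathbb E\|\xi\|^2<\infty$.

Apply Lemma 1(b) for each $H$, and then the reverse Fatou lemma with the majorant from Lemma 1(a). The upper limit is finite and at most $\mathbb E_H\mathcal I_0(HX_0,H\xi)\le\Psi(\kappa)$.

*Step 3: Achievability in (20).* For $\kappa=0$, use Theorem 1 and monotonicity in $\delta$. For $\kappa>0$, take a pair $(X_0,\xi)$ admissible in (10), with objective greater than $-\infty$.

Shrinking and quantizing $\xi$ gives finitely valued dithers that converge to $\xi$ almost surely and have cost strictly below $\kappa$. By (F3), applied conditionally on $(H,HX_0)$, and by Fatou's lemma, the lower limit of their objectives is at least the original objective. So we may assume that $\xi$ is finitely valued and $\mathbb Eq_{X_0}(\xi)<\kappa$.

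Multiplying $\xi$ by an independent random sign preserves the cost. It does not decrease the objective, because conditioning on the sign cannot increase the entropy of $\Pi_{HX_0}(H\xi+Z)$. So we may also assume $\mathbb E\langle X_0,\xi\rangle=0$.

Now transmit
$$X=\alpha X_0+\sigma\xi,\qquad\alpha^2=1-\frac{\sigma^2\,\mathbb E\|\xi\|^2}{TP}.$$
The average power is exactly $P$. Since $\alpha=1-O(\sigma^2)$, we have $\mathbb Eg(X)=\sigma^2(\mathbb Eq_{X_0}(\xi)+o(1))$. By Proposition 1.2, this input with $\sigma=\sigma_j$ is $\kappa_j\sigma_j^2$-feasible for large $j$. The output satisfies
$$Y/\alpha=HX_0+(\sigma/\alpha)(H\xi+Z).$$
Lemma 1(c) at noise level $\sigma/\alpha$, followed by Fatou's lemma in $H$, gives the required lower limit.

This proves (20), and shows that $\Psi$ is finite. Since (20) holds along all such sequences, $\Psi$ is continuous and the convergence is uniform for bounded $\kappa$.

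*Step 4: The slope of $h_*$.* We claim that $a$ is bounded on $(0,1]$.

A $\delta$-feasible input satisfies $\mathbb E\,{\rm dist}(HX,S_H)\le\|H\|\sqrt{\delta/c_0}$ for each $H$. Inequality (13) with $t=(1+\|H\|)\sqrt\delta$ gives $a(\delta)\le c$.

For the lower bound, fix a law of $X_0\in\mathcal X$ with $\mathbb E_Hh_{S_H}(HX_0)$ finite, and use the input $X_0^\tau$ with $c_1\tau^2=\delta$. By Lemma 1(c), for each $H$,
$$h(HX_0+\tau HZ')\ge h(HX_0+\tau s_nZ)\ge h_{S_H}(HX_0)+k\log(\tau s_n)-c .$$
The rescaling in $X_0^\tau$ changes the entropy by a bounded amount, so $a(\delta)\ge-c$.

By (18), and since $h_*$ is bounded above, $h_*'(\delta)\le c/\delta$ for all $\delta>0$.

*Step 5: Matching.* Let $\kappa=\delta/\sigma^2>0$. By Theorem 2 and Step 4, there is a constant $c_2$ such that
$$F(\delta,\sigma)=a(\delta)+\frac{\bar k}2\log\frac\kappa{\pi e}+\varepsilon,\qquad0\le\varepsilon\le\omega\big(c_2(\sigma^2+1/\kappa)\big). \tag{21}$$
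Put $b(\kappa)=\Psi(\kappa)-\frac{\bar k}2\log\frac\kappa{\pi e}$. Fix $\kappa$, let $\sigma\to0$, and compare (20) with (21). Every limit point of $a$ at zero lies in
$$[\,b(\kappa)-\omega(2c_2/\kappa),\ b(\kappa)\,].$$
The length of this interval tends to zero as $\kappa\to\infty$. Hence $a(0)$ exists, and
$$0\le b(\kappa)-a(0)\le\omega(2c_2/\kappa).$$

Finally, fix $\kappa_0$. For $\kappa\le\kappa_0$, the error in (11) vanishes uniformly, by (20) and because $a(\delta)\to a(0)$. For $\kappa>\kappa_0$ and $\sigma^2\le1/\kappa_0$, it equals $\varepsilon-(b(\kappa)-a(0))$, whose modulus is at most $\omega(2c_2/\kappa_0)$. Letting $\kappa_0\to\infty$ completes the proof. ∎

## Appendix G: Proof of Corollary 2

Put $\zeta=Q_X^{1/2}\xi$, so that $\|\zeta\|^2=q_X(\xi)$. By (19), $\Pi_{HX}H\xi=\Gamma_{H,X}\zeta$. Conversely, any square-integrable $\zeta$ gives the square-integrable dither $\xi=(Q_X^\dagger)^{1/2}\zeta$, with cost at most $\|\zeta\|^2$.

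*Part 1.* Up to a constant, the objective in (10) is the entropy of $(W,\Pi_W(H\xi+Z))$ on the normal bundle, where $W=HX_0$. Hence $\Psi$ is concave. As it is also continuous and non-decreasing,
$$\Psi(\kappa)=\inf_{\beta>0}\Big\{\beta\kappa+\sup\big[\mathcal I_0(W,H\xi)-\beta\,\mathbb Eq_{X_0}(\xi)\big]\Big\}.$$
Since $W$ determines $X_0$, the problem given $W$ is a real Gaussian channel with matrix $\Gamma_{H,X_0}$, noise variance $1/2$ and power price $\beta$. Its value is
$$\sum_j\max_{p\ge0}\big\{\tfrac12\log(1+2\gamma_jp)-\beta p\big\}=\sum_j\psi(\gamma_j/\beta).$$
Maximizing over the law of $W$ by Gibbs' inequality gives the formula.

*Part 2.* Write $X_0=X_*U$, where the unitary matrix $U$ is a Borel function of $X_0$, and let $W_*=HX_*$. The map $y\mapsto yU^{\rm H}$ is an isometry from the normal space at $W=W_*U$ onto the normal space at $W_*$.

This isometry depends only on $W$. If $m=r$, this is because $W$ determines $X_0$. If $m=n$, the normal vectors are $BW$ with $B$ Hermitian, and they are sent to $BW_*$.

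The isometry sends $\Pi_W(H\xi+Z)$ to
$$\Gamma_{H,X_*}\zeta+\Pi_{W_*}(ZU^{\rm H}),\qquad\zeta=Q_{X_*}^{1/2}(\xi U^{\rm H}).$$
Here $\mathbb E\|\zeta\|^2\le\kappa$, and $ZU^{\rm H}$ is standard Gaussian and independent of $(X_0,\xi)$. Drop the conditioning on $W$ and apply the Gaussian entropy bound with $\Sigma={\rm Cov}(\zeta)$, which does not depend on $H$. This gives the upper bound. Equality holds when $X_0$ is uniform and $\zeta$ is an independent centred Gaussian with the optimal covariance. ∎
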